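\documentclass[aps,nofootinbib,showkeys,preprint,tightenlines]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\dis}[1]{\begin{equation}\begin{split}#1\end{split}\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Mp}{M_P}
\newcommand{\calP}{{\cal P}}
\newcommand{\emax}{\epsilon_{\rm max}}

\begin{document}

\title{\Large\bf Shortest inflaton path for a given primordial gravitational wave\\ and pulsed double hybrid inflation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
According to the Lyth bound, a tensor-to-scalar ratio $r$ maintained for $N$ e-folds requires a path of length $N\sqrt{r/8}\,\Mp$ in field space.
Sub-Planckian models such as the double hybrid inflation respect this relation and keep $N$ small.
In this paper, we determine the shortest path for any number of canonical fields, in linear perturbation theory and without the slow-roll approximation.
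For one monotonically rolling field, we prove an exact form of the Lyth bound.
For two or more fields, it is replaced by a bound linear in $r$, approximately $Nr\Mp/(8\sqrt2)$.
We construct two field hybrid models which approach this bound and have exactly the scalar spectrum of a given single field model.
For $r=0.16$ and 7 e-folds, the path is shortened from $0.99~\Mp$ to $0.10~\Mp$.
For $r=0.03$, $n_\zeta=0.97$ and 55 e-folds, it is shortened from $4.7~\Mp$ to $0.30~\Mp$, with no enhancement of the small scale power.
These limits need sharp pulses, whose non-linear effects are not under control at the observed amplitude of the perturbations.
\end{abstract}

\keywords{primordial gravitational wave, tensor-to-scalar ratio, Lyth bound, hybrid inflation}
\maketitle

\section{Introduction}

The cosmic microwave background (CMB) shows that the primordial curvature perturbation $\zeta$ has a nearly scale-independent spectrum, $\calP_\zeta\approx2.1\times10^{-9}$.
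The tensor perturbation expected from inflation has not been found, and the signal reported by BICEP2 is now attributed to dust.
A recent combination of the CMB data gives the spectral index and the tensor-to-scalar ratio as~\cite{Balkenhol}
\dis{
n_\zeta=0.9682\pm0.0032,\qquad r<0.034 .
}
In single field slow-roll inflation $r=16\epsilon$, where $\epsilon=-\dot H/H^2$.
A detection would then fix the distance traveled by the inflaton~\cite{Lyth},
\dis{
\frac{\Delta\phi}{\Mp}=\int\sqrt{2\epsilon}\,dN\approx N\sqrt{\frac r8}. \label{lyth}
}
This Lyth bound has been refined within the slow-roll expansion~\cite{refined} and extended to the effective theory of single field inflation~\cite{BaumannGreen}.
With several fields, $\Delta\phi$ means the length of the path.
The bound holds for it when the fields roll slowly~\cite{SasakiStewart}, and steady turns strengthen it~\cite{Bravo}.
During a non-attractor phase there is a kinematical upper bound~\cite{Kinney}, which does not involve the spectra.

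Hybrid inflation~\cite{hybrid} is a natural setting for a short path, since it can end while $\epsilon$ is small.
A sizable $r$ is obtained in this and other small field models by reducing $\epsilon$ after the CMB scales have left the horizon~\cite{nonmono}.
In the double hybrid inflation of Choi and Kyae~\cite{ChoiKyae}, a second inflaton switches off the slope after 7 e-folds, and $r=0.16$ is reached with a field value of about $0.9~\Mp$.
All these models obey \eq{lyth} while the observed scales exit.
A spiral trajectory gives small field values, but not a shorter path~\cite{spiral}.
Other proposals change the origin of the perturbations, through excited initial states or sourced gravitational waves~\cite{sourced}.

In this paper, we keep Einstein gravity, canonical kinetic terms and vacuum fluctuations, and ask how short the path can be.
We specify the spectra by a single field reference model, whose Hubble parameter falls from $H_\infty$ in the far past to $H_e$ at the end of inflation.
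We compare all models with $\epsilon\le\emax\le1$, a scalar spectrum nowhere larger than that of the reference, and an inflation scale no lower.
If the reference itself has $\sup\epsilon<\emax$, we find in linear perturbation theory
\dis{
\inf\frac{\Delta\phi}{\Mp}=\sqrt{\frac{2}{\emax}}\,\ln\frac{H_\infty}{H_e}
\approx\frac{1}{8\sqrt{2\emax}}\int r\,dN . \label{main}
}
The first equality is exact, and the second holds for a slowly rolling reference.
This is smaller than \eq{lyth} by the factor $\sqrt{r/(16\emax)}$.
Two inflaton fields are enough to approach it, while one monotonic field is not.

We treat the mode equation as a scattering problem, following Refs.~\cite{Habib}.
Cosmological histories with identical spectra have been constructed for a single perturbation variable~\cite{iso,Ageeva}, and Ref.~\cite{Ageeva} bounds graviton production in a bounce by trace identities.
Our mathematical tools are the double commutation method~\cite{commutation} and arguments of the Krein and Szeg\H{o} type~\cite{Krein}.
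To our knowledge, neither \eq{main} nor the exact single field bound given below has appeared before.

In Section~\ref{general}, we derive the lower bounds for many fields and for one field.
In Section~\ref{model}, we construct the two field model and obtain its spectra and path length.
Section~\ref{conclusion} is the conclusion.

\section{Multi field inflation}
\label{general}

In this section, we consider $n$ canonical fields $\phi_I$ with an arbitrary smooth potential $V$, and set $\Mp=1$.
Let $x\ge0$ be the conformal time remaining until the end of inflation, where we normalize $a=1$.
A prime denotes $d/dx$.
In the flat gauge, the vector $v_I=a\,\delta\phi_I$ obeys~\cite{SasakiStewart}
\dis{
v''+(k^2-U)v=0,\qquad
U_{IJ}=\frac{a''}{a}\delta_{IJ}-a^2V_{IJ}+\frac1a\frac{d}{dt}\left(\frac{a^3\dot\phi_I\dot\phi_J}{H}\right). \label{mode}
}
A time shift of the background gives an exact solution at $k=0$,
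\dis{
e_I\equiv\frac{a\dot\phi_I}{H},\qquad e''=Ue,\qquad z\equiv|e|=a\sqrt{2\epsilon}.
}
With $y\equiv1/a$, the background equations read
\dis{
y'=H,\qquad (1/H)'=-\tfrac12\,yz^2 . \label{bg}
}
For $\epsilon\le\emax$, the total length of the path satisfies
\dis{
\Delta\phi=\int_0^\infty Hz\,dx\ \ge\ \sqrt{\frac2{\emax}}\int\epsilon\,dN=\sqrt{\frac2{\emax}}\,\ln\frac{H_\infty}{H_e}. \label{length}
}
Our task is therefore to show that the scalar spectrum forces $H$ to fall.

We assume $z(0)\neq0$, and $U=O(x^{-2})$ for $x\to\infty$, so that the Bunch--Davies vacuum is defined.
Since $y\ge H_ex$, we have $e=O(1/x)$, and then $e''=Ue$ gives $e'\to0$.
Let $F(k,x)$ be the matrix solution of \eq{mode} which tends to $\exp(ikx)$ times the unit matrix.
The curvature perturbation $\zeta=e\cdot v/z^2$ at $x=0$ has the spectrum
\dis{
\calP_\zeta(k)=\frac{k^2|J(k)|^2}{4\pi^2},\qquad J(k)\equiv\frac{F^T(k,0)\,e(0)}{z(0)^2}. \label{power}
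}

Let $g_k$ be the solution with $g_k(0)=0$ and $g_k'(0)=e(0)/z(0)^2$.
The constant Wronskian $F^Tg_k'-F'^Tg_k$ equals $J$, so that $g_k\to[J^*\exp(ikx)-J\exp(-ikx)]/(2ik)$ at large $x$.
Thus the functions $\sqrt{2/\pi}\,kg_k/|J|$ are normalized to $\delta(k-k')$.
We use three standard results of scattering theory~\cite{scattering}.
\begin{itemize}
\item[(i)] Every square integrable $f$ satisfies Bessel's inequality,
\dis{
\int_0^\infty|f|^2dx\ \ge\ \frac2\pi\int_0^\infty\frac{k^2dk}{|J|^2}\left|\int_0^\infty f\cdot g_k\,dx\right|^2 . \label{bessel}
}
It is an equality for $n=1$ if there is no bound state, which is the case when $z>0$ everywhere.
\item[(ii)] $g_k(X)$ and $g_k'(X)$ are even entire functions of $k$, of exponential type at most $X$, and are bounded for real $k$.
For $n=1$, every even entire $D(k)$ of type at most $X$ with $kD\in L^2(\mathbb R)$ equals $\int_0^Xfg_k\,dx$ for some $f\in L^2(0,X)$.
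\item[(iii)] $J$ is analytic for ${\rm Im}\,k>0$ and continuous up to real $k\ne0$. It is bounded there by $C(1+|k|^{-p})$ for some constants $C$ and $p$.
\end{itemize}

Consider the Wronskian $w(k,x)=e\cdot g_k'-e'\cdot g_k$.
It obeys $w'=-k^2e\cdot g_k$, equals 1 at $x=0$, and vanishes at infinity for $k>0$.
Hence
\dis{
w(0,X)=1,\qquad w(k,X)=k^2\int_X^\infty e\cdot g_k\,dx\quad(k>0).
}
In \eq{bessel} we take $f=e$ for $x>X$ and $f=0$ otherwise, and obtain
\dis{
T(X)\equiv\int_X^\infty z^2dx\ \ge\ \frac1{2\pi^3}\int_0^\infty\frac{w(k,X)^2}{\calP_\zeta(k)}\,dk . \label{tail}
}

We now fix the reference model.
It has one field, a finite total path length, and $z>0$ decreasing in $x$ with $z'/z=O(1/x)$.
Slow roll from a hilltop is an example.
For the reference, \eq{tail} is an equality.
A tilde marks any other model, with any number of fields, such that
\dis{
\tilde\calP_\zeta(k)\le\calP_\zeta(k)\ \ \text{for all }k,\qquad\text{and}\qquad
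\tilde H_e\ge H_e\ \ \text{or}\ \ \tilde H_\infty\ge H_\infty . \label{class}
}
The function $D=[\tilde w(k,X)-w(k,X)]/k^2$ is even, entire and of type at most $X$, and it is $O(k^{-2})$ for real $k$.
By (ii), it is the transform of a function supported in $x<X$, whereas $w/k^2$ is the transform of a function supported in $x>X$.
The two are orthogonal by the equality in (i), that is, $\int w(\tilde w-w)\,dk/\calP_\zeta=0$.
Therefore, for every $X$,
\dis{
\tilde T(X)\ge\frac1{2\pi^3}\int_0^\infty\frac{\tilde w^2}{\calP_\zeta}\,dk
=T(X)+\frac1{2\pi^3}\int_0^\infty\frac{(\tilde w-w)^2}{\calP_\zeta}\,dk\ \ge\ T(X). \label{compare}
}

To turn this into a statement on $H$, we may assume that $\tilde H_\infty$ is finite, since otherwise the path is infinite by \eq{length}.
We use $y\in[1,\infty)$ as the time variable and define $\Pi\equiv1/H-yT/2$.
Then \eq{bg} becomes linear,
\dis{
\frac{d\Pi}{dy}=-\frac T2,\qquad\frac{dx}{dy}=\Pi+\frac{yT}2 .
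}
Let $\delta$ denote the tilded quantity minus that of the reference at the same $y$.
Since $z$ decreases, $T(x)$ is convex, and \eq{compare} gives
\dis{
\delta T+z^2\delta x\ge0 . \label{convex}
}
From the reference model we define three functions of $y$ by
\dis{
\beta=\frac12\int_y^\infty\mu z^2dy_1,\qquad\alpha=1+\int_y^\infty\beta\,dy_1,\qquad\mu=\alpha-y\beta .
}
These amount to the Volterra equation $\mu=1+\frac12\int_y^\infty(y_1-2y)\mu z^2dy_1$.
It has a bounded solution, because $\int yz^2dy=2\int\epsilon\,dN$ is finite.
At infinity $\mu\to1$ and $y\beta\to0$.
As long as $\mu$ is positive, so is $\beta$, and $d\mu/dy=-2\beta+yz^2\mu/2$ shows that $\mu\exp(-\frac12\int_1^y y_1z^2dy_1)$ grows toward smaller $y$.
Thus $\mu>0$ and $\alpha\ge1$ everywhere.
Differentiating and using \eq{convex}, we find
\dis{
\frac d{dy}\left(\alpha\,\delta\Pi+\beta\,\delta x\right)=-\frac\mu2\left(\delta T+z^2\delta x\right)\le0 .
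}
At infinity $yT\to0$ and $\delta x=O(y)$, so the bracket on the left tends to $\delta(1/H_\infty)$.
At $y=1$ we have $\delta x=0$ and $\delta T\ge0$, so it is at most $\alpha\,\delta(1/H_e)$.

If $\tilde H_e\ge H_e$, it follows that $\delta(1/H_\infty)\le\delta(1/H_e)$.
This gives
$1-\tilde H_e/\tilde H_\infty\ge(\tilde H_e/H_e)(1-H_e/H_\infty)$, and hence $\tilde H_\infty/\tilde H_e\ge H_\infty/H_e$.
In the remaining case of \eq{class}, the last inequality is immediate.
With \eq{length}, we arrive at
\dis{
\Delta\tilde\phi\ \ge\ \sqrt{\frac2{\emax}}\,\ln\frac{H_\infty}{H_e}. \label{lower}
}
No condition on the masses or the turns of the trajectory at finite times was needed.
If $\emax\approx r/16$, \eq{lower} is the Lyth bound.
A much shorter path is possible only if $\epsilon$ is at times much larger than $r/16$.

A single monotonic field cannot exploit this possibility.
To see this, let $n=1$ and $z>0$ with $z'/z=O(1/x)$, but let $z$ be otherwise arbitrary.
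For $\kappa>0$, we define a smoothed spectrum by
\dis{
\ln\bar\calP(\kappa)\equiv\frac2\pi\int_0^\infty\frac{\kappa\,dk}{k^2+\kappa^2}\,\ln\calP_\zeta(k).
}
By (iii), the Poisson--Jensen inequality applies to $J$ and gives
\dis{
\kappa|J(i\kappa)|\le2\pi\,\bar\calP(\kappa)^{1/2}. \label{poisson}
}
The function $\zeta_\kappa=F(i\kappa,x)/z$ obeys $(z^2\zeta_\kappa')'=\kappa^2z^2\zeta_\kappa$.
It is positive and decreasing at large $x$, and therefore everywhere.
Thus $q\equiv-\zeta_\kappa'/\zeta_\kappa$ is positive, tends to $\kappa$, and satisfies $q'=q^2-\kappa^2-2qz'/z$.

We introduce the weight $\omega(x)=\Omega(\kappa x)$, where
\dis{
\Omega(t)=1-\frac{1-(1+t)\,{\rm e}^{-2t}}t,\qquad
\frac{d\Omega}{dt}=\frac{1-(1+2t+2t^2)\,{\rm e}^{-2t}}{t^2}>0 .
}
It rises from 0 to 1, and $1-\Omega\le1/t$.
The combination $\ln\zeta_\kappa+\kappa x+\omega\ln z+\frac12\omega\ln(q/\kappa)$ equals $\ln J(i\kappa)$ at $x=0$ and vanishes at infinity.
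Integrating its derivative, we get the identity
\dis{
\ln J(i\kappa)+\int_0^\infty\omega'\ln z\,dx
=\int_0^\infty\left[\Big(1-\frac\omega2\Big)q+\frac{\omega\kappa^2}{2q}-\frac{\omega'}2\ln\frac q\kappa-\kappa\right]dx . \label{identity}
}
The integrand on the right is convex in $\ln q$.
Its minimum lies at $(2-\omega)q-\omega\kappa^2/q=\omega'$, which is solved by $q=\kappa^2x/(1+\kappa x)$.
This is the $q$ of $z=1/x$, for which $J(i\kappa)=1/\kappa$ and \eq{identity} also holds.
Subtracting the two identities gives $\ln[\kappa J(i\kappa)]\ge-\int\omega'\ln(xz)\,dx$.
With \eq{poisson} and Jensen's inequality,
\dis{
\frac1{2\pi\bar\calP(\kappa)^{1/2}}\le\exp\int_0^\infty\omega'\ln(xz)\,dx\le\int_0^\infty\omega'xz\,dx .
}
The first step is saturated to first order around $z\propto1/x$, where the general slow-roll formula~\cite{GSR} applies.
Integrating with $d\kappa/\kappa$ from $k_1$ to infinity and using $z\,dx=|d\phi|/H$, we obtain
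\dis{
\int\left[1-\Omega(k_1x)\right]\frac{|d\phi|}H\ \ge\ \frac1{2\pi}\int_{k_1}^\infty\frac{d\kappa}{\kappa\,\bar\calP(\kappa)^{1/2}} . \label{single}
}
This is the Lyth bound without the slow-roll approximation.
It covers steps, resonances and ultra-slow-roll phases of any strength.

As an application, suppose that $\calP_\zeta\le A(k/k_1)^{n_\zeta-1}$ for $k<k_2$, with $n_\zeta\le1$, and that this is exceeded by at most a factor ${\rm e}^L$ for $k>k_2$.\footnote{The modes still inside the horizon at $x=0$ can be included by a further factor $(1+k^2/H_e^2)^2$. It changes $L$ below by $2\pi k_2/H_e$, which is negligible.}
Then $\bar\calP\le A\exp[2L\kappa/(\pi k_2)]$ for $\kappa\ge k_1$, and the right side of \eq{single} is at least $N_{\rm eff}/(2\pi\sqrt A)$, with
\dis{
N_{\rm eff}=\ln(k_2/k_1)-\ln(L/\pi)-\gamma_E .
}
Let $H_1$ be the value of $H$ at $x=1/k_1$, and $r\equiv2H_1^2/(\pi^2A)$.
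Let $\ell$ be the path length in which the earlier motion is counted only with the weight $1/(k_1x)$.
Since $|d\ln H/d\phi|\le1/\sqrt2$ during inflation, the left side of \eq{single} is at most $\sqrt2\,({\rm e}^{\ell/\sqrt2}-1)/H_1$.
Hence
\dis{
\ell\ \ge\ \sqrt2\,\ln\left(1+\tfrac14\sqrt r\,N_{\rm eff}\right). \label{singlenum}
}
For $r=0.16$ and $\ln(k_2/k_1)=7$, this gives $\ell\ge0.53$ even with $L=20$, which allows $\calP_\zeta\sim1$ just outside the observed range.

\section{The pulsed double hybrid inflation}
\label{model}

The spectrum constrains the integral of $z^2$ in \eq{compare}, whereas the length is an integral of $z$.
This suggests moving the inflaton in short pulses.
We use a second field to keep the pulses out of $\calP_\zeta$.
We first construct $\tilde U$ and $\tilde e$, and then find the potential which produces them.

Take a reference model with $\sup\epsilon<\emax$, a large time $X$, and a constant $\kappa>0$.
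Define $u$ and $b$ by
\dis{
u''=(U+\kappa^2)u,\quad u(0)=0,\quad u'(0)=1,\qquad b\equiv\frac{u'z-uz'}{\kappa^2}.
}
We have $b'=uz$, $(u/z)'=\kappa^2b/z^2$ and $b(0)>0$, so both functions are positive for $x>0$.
Let $m(x)>0$ be a smooth pulse profile, equal to 1 near $x=0$ and for $x\ge X$.
We put
\dis{
\Phi=\begin{pmatrix}u\\ mu\end{pmatrix},\qquad
U_0={\rm diag}\left(U,\ \frac{(mu)''}{mu}-\kappa^2\right),\qquad
G=\frac1\kappa+\int_0^x\Phi\cdot\Phi\,dx ,
}
so that $\Phi''=(U_0+\kappa^2)\Phi$.
The model is defined by the double commutation~\cite{commutation}
\dis{
\tilde U=U_0-2\left(\frac{\Phi\Phi^T}G\right)' . \label{Unew}
}
If $v$ solves \eq{mode} with $U_0$, then a solution with $\tilde U$ is
\dis{
\tilde v=v-YB,\qquad Y\equiv\frac\Phi G,\qquad B\equiv\frac{\Phi'\cdot v-\Phi\cdot v'}{k^2+\kappa^2}. \label{map}
}
Indeed, differentiation gives $B'=\Phi\cdot v$ and $Y''=(\tilde U+\kappa^2)Y$.
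With these, $\tilde v''$ and $(\tilde U-k^2)\tilde v$ both equal $v''-Y''B-2Y'(\Phi\cdot v)-Y(\Phi\cdot v)'$.
For the background we take the image of $v=(z,0)^T$ at $k=0$:
\dis{
\tilde e=z\begin{pmatrix}1-s\\-ms\end{pmatrix},\qquad s\equiv\frac{ub}{zG},\qquad
\tilde z^2=z^2-\left(\frac{b^2}G\right)' . \label{enew}
}

The scalar spectrum follows from the two ends of \eq{map}.
For $x>X$ we have $\Phi=\sqrt2\,u\,\hat c$ with $\hat c=(1,1)^T/\sqrt2$.
At large $x$, $u'/u=\kappa+O(x^{-2})$ and $G'/G=2\kappa+O(x^{-2})$.
Hence $\tilde U=O(x^{-2})$, and a positive frequency wave is mapped to
\dis{
\tilde v\to\left(1-\frac{2\kappa}{\kappa+ik}\,\hat c\hat c^T\right)v .
}
This matrix is unitary, with the eigenvalues 1 and $(ik-\kappa)/(ik+\kappa)$, so the vacuum is mapped to the vacuum.
At $x=0$ we have $\Phi=0$, and thus $\tilde v=v$ and $\tilde e=(z,0)^T$.
Since $U_0$ is diagonal and its first entry is that of the reference, \eq{power} gives
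\dis{
\tilde\calP_\zeta(k)=\calP_\zeta(k)\qquad\text{for all }k , \label{iso}
}
for any $\kappa$ and any pulse profile.

We now choose the profile, taking $\kappa$ large at fixed $X$.
Let $x_a=2\ln\kappa/\kappa$ and $\xi=\kappa^{-1/2}$.
We set $m=1$ for $x\le x_a$, and divide $[x_a,X]$ into cells of length about $\kappa^{-2}$.
In each cell we require
\dis{
0<m\le m_0\equiv(1-\xi)\sqrt{\frac{\emax}\epsilon},\qquad\int_{\rm cell}u^2(m^2-1)\,dx=0, \label{cell}
}
where $\epsilon$ is the reference value at the center.
We take $m=m_0$ on one subinterval and $m=\xi$ on another.
The rest, a fraction $\xi$ of the cell, is used for smooth joins, with $m=1$ near both ends.
Since $m_0>1$, the integral condition can be met by adjusting the first subinterval.
Across a cell $u$ is constant up to a factor $1+O(1/\kappa)$.
The pulse thus fills a fraction $m_0^{-2}+O(\xi)$, and the average over the cell is
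\dis{
\langle m\rangle=\sqrt{\epsilon/\emax}+O(\xi). \label{mean}
}

Next we estimate $s$.
The integral equation $\kappa u(x)=\sinh\kappa x+\int_0^x\sinh[\kappa(x-x_1)]\,Uu\,dx_1$, with $U$ integrable, gives
\dis{
u\simeq\frac{\sinh\kappa x}\kappa,\qquad b\simeq\frac{z\cosh\kappa x}{\kappa^2}.
}
Here and below, $\simeq$ means equality up to a factor $1+O(1/\kappa)$, uniformly in $x$.
By \eq{cell}, $G$ agrees with its value for $m=1$ at the ends of the cells and outside $[x_a,X]$.
Inside a cell the difference is at most $\int_{\rm cell}u^2dx=O(G/\kappa)$.
Therefore
\dis{
G\simeq\frac{\kappa^2+\sinh\kappa x\cosh\kappa x-\kappa x}{\kappa^3},\qquad
s\simeq\frac{\sinh\kappa x\cosh\kappa x}{\kappa^2+\sinh\kappa x\cosh\kappa x-\kappa x}.
}
It follows that $s\simeq1$ for $x\ge x_a$, and that $0\le s\le1+O(1/\kappa)$ for $x\le x_a$.
We also have $b^2/G=O(z^2/\kappa)$ for all $x$.

The expansion history is the solution of \eq{bg} with $\tilde z$, starting from $\tilde y=1$ and $\tilde H=H_e$ at $x=0$.
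Inserting \eq{enew} and integrating by parts,
\dis{
\frac1{\tilde H}=\frac1{H_e}-\frac12\int_0^x\tilde yz^2dx+\frac12\left[\frac{\tilde yb^2}G\right]_0^x-\frac12\int_0^x\frac{\tilde Hb^2}G\,dx .
}
The function $(1+x)z^2$ is bounded and integrable, and $1/H\ge1/H_\infty>0$.
The last two terms are thus a uniform $O(1/\kappa)$ perturbation of the reference equation, and Gr\"onwall's inequality gives $\tilde H\simeq H$ and $\tilde a\simeq a$.
Consequently
\dis{
\tilde\epsilon\simeq\epsilon\left[(1-s)^2+m^2s^2\right].
}
For large $\kappa$ this stays below $\emax$, because the margin $\xi$ in \eq{cell} exceeds the $O(1/\kappa)$ errors.
In particular, inflation is never interrupted.

The tensor modes obey $(a^2h')'+k^2a^2h=0$.
On $[0,X]$ the coefficients change only by factors $1+O(1/\kappa)$.
For $x>X$, the change of $a''/a=(2-\epsilon)a^2H^2$ is $O(\kappa^{-1}x^{-2})$, which is integrable.
At each fixed $k$, therefore,
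\dis{
\tilde r(k)=r(k)\left[1+O(1/\kappa)\right].
}

We can now evaluate the length of the path.
The interval $x<x_a$ contributes $O(\ln\kappa/\kappa)$.
On $[x_a,X]$, the first field is almost at rest and $\tilde z=z[m+O(1/\kappa)]$.
By \eq{mean}, for any $x_1\le X$,
\dis{
\int_0^{x_1}\tilde H\tilde z\,dx=\int_0^{x_1}Hz\sqrt{\frac\epsilon{\emax}}\,dx+O(\xi)
=\sqrt{\frac2{\emax}}\,\ln\frac{H(x_1)}{H_e}+O(\xi). \label{upper}
}
The part $x>X$ tends to the corresponding length in the reference, which vanishes for $X\to\infty$.
The lower bound in \eq{lower} is thus approached as closely as desired.

It remains to show that this history comes from a potential.
Integrating $\dot\phi=\tilde H\tilde e/\tilde a$ gives a curve in the $(\phi_1,\phi_2)$ plane.
By \eq{enew}, $\tilde e$ never vanishes and its second component is negative for $x>0$.
The curve is hence smooth and does not cross itself.
Near it we use the arc length $\sigma$ and the distance $\nu$ along the unit normal $\hat n$, and define
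\dis{
V=V_0(\sigma)+V_1(\sigma)\,\nu+\tfrac12V_2(\sigma)\,\nu^2,\qquad
V_0=\tilde H^2(3-\tilde\epsilon),\qquad V_1=-\hat n\cdot\ddot\phi . \label{potential}
}
The Friedmann equation and the normal component of the field equation hold by definition.
The tangential component follows from $d\tilde H/dt=-\dot\phi^2/2$.

Let $U_V$ be the matrix in \eq{mode} computed from this potential.
Since $U_V\tilde e=\tilde e''=\tilde U\tilde e$, the symmetric matrix $U_V-\tilde U$ annihilates the tangent vector, and is a multiple of $\hat n\hat n^T$.
The function $V_2$ enters $U_V$ only through $-\tilde a^2V_2\,\hat n\hat n^T$.
There is thus a unique $V_2$ for which $U_V=\tilde U$.
This completes the proof of \eq{main}.

Inflation is ended in the usual hybrid way by a waterfall field $\psi$,
\dis{
V_{\rm tot}=V\left(1-\frac{\psi^2}{M^2}\right)^2+\frac12f(\sigma)\,\psi^2 .
}
We choose $f$ so that the mass squared $f-4V/M^2$ is positive along the path and changes sign at $x=0$.
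Until then $\psi$ stays at the origin and decouples from the linear perturbations.
As in Ref.~\cite{ChoiKyae}, its displacement is not counted in $\Delta\phi$.

Let us take $\emax=1$ and give two examples.
The first phase of Ref.~\cite{ChoiKyae} has $\epsilon\approx0.01$ for 7 e-folds.
For a reference containing such a phase, \eq{lyth} and \eq{upper} give, respectively,
\dis{
\Delta\phi\approx0.99~\Mp,\qquad\Delta\tilde\phi\to\sqrt2\times0.07~\Mp\approx0.10~\Mp .
}
The latter is also well below the single field limit $0.53~\Mp$ from \eq{singlenum}.

For the present data we can use $z\propto(x+x_0)^{(n_\zeta-3)/2}$, whose spectrum is a power law on all super-horizon scales.
At leading order in slow roll, $d(H^{-2})/dN=1/(4\pi^2\calP_\zeta)$.
The $N$ e-folds after the pivot scale then take
\dis{
\frac{\Delta\tilde\phi}{\Mp}\to\frac1{\sqrt2}\ln\left[1+\frac r8\,\frac{{\rm e}^{(1-n_\zeta)N}-1}{1-n_\zeta}\right].
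}
For $r=0.03$, $n_\zeta=0.97$ and $N=55$, this is $0.30$, whereas the reference field travels $4.7~\Mp$.
Including all the earlier e-folds, the total length tends to $0.39~\Mp$.
No second phase with a small $\epsilon$ is needed.

So far we have worked to linear order in the perturbations.
The rescaling $V\to\lambda V$ preserves the path, $r$ and $n_\zeta$, and multiplies $\calP_\zeta$ and the loop expansion parameter by $\lambda$.
Each model above is therefore a counterexample to any multi field bound of the form of \eq{lyth} that does not involve the amplitude, once $\kappa$ is large and $\epsilon\ll\emax$.

Observation fixes $\lambda$, however, and then $\kappa$ cannot be made arbitrarily large.
The pulses have physical frequencies above $\kappa/a$, with $\kappa\gg H_e$, and these exceed $\Mp$ over a long pulsed stage.
The pulses can also amplify short wavelength modes, which drop out of $\zeta$ only at linear order.
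The numbers above are thus limits of the linear theory, and we do not claim a weakly coupled model that reaches them at the observed amplitude.
The potential in \eq{potential} is finely tuned, and we have not given it a supersymmetric completion.
The lower bounds in Eqs.~(\ref{lower}) and (\ref{single}) are not affected by these limitations, and apply whenever the linear theory does.

\section{Conclusion}
\label{conclusion}

Sub-Planckian models with a large tensor-to-scalar ratio usually satisfy the Lyth bound over a small number of e-folds.
In this paper, we determined the shortest path allowed by the linear scalar and tensor spectra, without assuming slow roll.
For one monotonic field, the Lyth bound holds in the exact form of \eq{single}.
For any number of canonical fields, the Hubble parameter must fall by at least the same factor as in the single field reference model.
This gives a bound linear in $r$, and the pulsed double hybrid inflation shows that it is sharp.
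For $r=0.16$ and 7 e-folds the limiting length is $0.10~\Mp$, about a tenth of that in the double hybrid inflation.
How much of this reduction survives the non-linear effects at the observed amplitude remains open.
Any stronger multi field bound for this class of models must use information beyond the linear spectra considered here.

\end{document}
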